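\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\mm}{\operatorname{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ip}{\la\cdot,\cdot\ra}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\lgo}{\mathfrak{l}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\rg}{\mathfrak{r}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\U}{{\rm U}}
\newcommand{\B}{{\rm B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title[Convergence of the HCF on complex Lie groups]{An elementary proof of convergence for the Hermitian curvature flow on complex unimodular Lie groups}
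\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Lafuente, Pujia and Vezzoni: on a complex unimodular Lie group, a left-invariant solution $g_t$ of the Hermitian curvature flow evolves by $-\Ric^{1,1}$, is immortal, and $(1+t)^{-1}g_t$ has a non-flat soliton as its Cheeger-Gromov limit. Jensen's inequality takes the place of {\L}ojasiewicz's theorem. The convergence is realized by explicit global biholomorphisms, so no compactness theorem for manifolds is needed. We also show that the convergence statement holds exactly for the non-abelian groups with no central circle.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Hermitian curvature flow} (HCF) of Streets and Tian \cite{ST} is the equation
\[
\partial_tg_t=-K(g_t)\,,\qquad K=S-\tfrac12Q^1+\tfrac14Q^2+\tfrac12Q^3-Q^4\,,
\]
for Hermitian metrics on a fixed complex manifold. If $R$ and $T$ are the curvature and the torsion of the Chern connection, then in a unitary frame $S_{i\bar j}=R_{k\bar ki\bar j}$ and
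\begin{align*}
Q^1_{i\bar j}&=T_{ik\bar r}T_{\bar j\bar kr}\,,& Q^2_{i\bar j}&=T_{\bar k\bar ri}T_{kr\bar j}\,,\\
Q^3_{i\bar j}&=T_{ik\bar k}T_{\bar j\bar rr}\,,& Q^4_{i\bar j}&=\tfrac12\big(T_{rk\bar k}T_{\bar r\bar ji}+T_{\bar r\bar kk}T_{ri\bar j}\big)\,.
\end{align*}
For left-invariant metrics on a Lie group the flow is an ODE, and by a solution we always mean a solution of this ODE.

The purpose of this paper is to give a simpler proof of the following result of Lafuente, Pujia and Vezzoni \cite[Theorem 1.1]{LPV}.

\begin{theorem}\label{main}
Let $G$ be a complex unimodular Lie group and let $g_t$ be a maximal left-invariant solution to the {\rm HCF}, starting at $t=0$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The solution exists on $(-\epsilon,\infty)$ for some $\epsilon>0$, and $\frac{d}{dt}g_t=-\Ric^{1,1}(g_t)$, where $\Ric$ is the Riemannian Ricci tensor.
\item Suppose that $G$ is non-abelian and that its center contains no circle subgroup; the latter holds if $G$ is simply connected. Then, as $t\to\infty$, the metrics $(1+t)^{-1}g_t$ converge in the Cheeger-Gromov sense to a non-flat left-invariant {\rm HCF} soliton $(\bar G,\bar g)$.
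\item For all other $G$, these metrics have no non-flat Cheeger-Gromov limit along any sequence of times going to infinity.
\end{enumerate}
\end{theorem}

Here $\bar g$ is an \emph{HCF soliton} if $K(\bar g)=c\,\bar g+\mathcal L_X\bar g$ for a real constant $c$ and a complete holomorphic vector field $X$. Convergence means that every sequence of times going to infinity has a subsequence $t_k$ for which there are open sets $\Omega_k$ exhausting $\bar G$ and holomorphic open embeddings $\varphi_k:\Omega_k\to G$ with
\[
\varphi_k(e)=e\,,\qquad (1+t_k)^{-1}\varphi_k^*g_{t_k}\to\bar g\quad\text{in } C^\infty_{\rm loc}\,.
\]
The limit $(\bar G,\bar g)$ is the same for all sequences. Our maps $\varphi_k$ will be biholomorphisms from the whole of $\bar G$ onto $G$.

The hypotheses in (ii) are not spelled out in \cite{LPV}. Part (iii) shows that they are necessary, so we recover the statement given there for every group for which it is true. For instance, on ${\rm SL}(2,\C)\times\C^*$ the rescaled metrics collapse, and one has to pass to the universal cover.

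\medskip
As in \cite{LPV}, we use Lauret's bracket flow \cite{Lnil,Lherm} and his observation that the relevant curvature operator is a moment map \cite{Lmm}. The few formulae we need are derived below. The proof in \cite{LPV} then rests on two substantial results. {\L}ojasiewicz's theorem on analytic gradient flows \cite{Loj} gives convergence of the normalized brackets, following \cite{AL}. Lauret's convergence theorem \cite[Corollary 6.20]{Lconv}, which depends on the Cheeger-Gromov compactness theorem, turns this into convergence of manifolds. We replace each of them by a direct argument.

First, it is enough to show that any two limit brackets are unitarily equivalent. Two brackets on a trajectory differ, up to a unitary map, by $e^A$ with $A$ Hermitian. The flow equation bounds $\|e^A\cdot\nu\|$ from above, and Jensen's inequality bounds $\la e^A\cdot\nu,\nu\ra$ from below by asymptotically the same quantity. Hence the angle between $\nu$ and $e^A\cdot\nu$ tends to zero.

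Second, the norm of a derivation does not increase along the flow, and this gives $g_t\leq C(1+t)g_0$. Thus a Levi subalgebra survives in the limit, and the maps $\varphi_k$ can be written as products of exponentials.

\medskip
Let us comment on related work. Convexity of the norm along $e^{sA}$ and the reduction to diagonal matrices are classical tools of geometric invariant theory, see \cite{KN,Ness,BL}. Convergence of the moment map flow, and uniqueness results for its limits, are proved in \cite{Ler,CS,GRS} using the {\L}ojasiewicz inequality. That inequality is also used in the recent work \cite{FLS} on homogeneous generalized Ricci flows. The direction at infinity of the underlying flow on the symmetric space is obtained by convexity in \cite{HS}. Finally, the idea of expressing the metric through the bracket in canonical coordinates is taken from \cite{Lconv}.

\medskip
Section \ref{sec_formulae} contains the formulae for $K$ and the bracket flow. In Section \ref{sec_long} we prove (i), and (ii) for simply connected groups, which is the setting of \cite{Lconv}. Section \ref{sec_quot} is only needed for groups which are not simply connected and for (iii).

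\bigskip
\noindent{\bf Notation and conventions.} Lie groups are connected, and repeated tensor indices are summed. We identify the Lie algebra $(\g,\mu_0)$ of $G$ with the space of left-invariant $(1,0)$-vector fields, and put $n=\dim_\C\g$. Linear maps and traces are over $\C$. A left-invariant Hermitian metric $g$ is identified with the inner product $(X,Y)\mapsto g(X,\bar Y)$ on $\g$. We write $\ip$ for $g_0$, $\U$ for its unitary group, and $\|E\|^2=\tr EE^*$ for $E\in\End(\g)$.

\section{Some formulae on complex Lie groups}\label{sec_formulae}

\subsection{The tensor $K$}

\begin{lemma}\label{lem_K}
Let $g$ be a left-invariant Hermitian metric on a complex unimodular Lie group, and let $\mu_{ij}^k$ be the structure constants in a left-invariant unitary frame $\{Z_i\}$. Then
\begin{equation}\label{K}
K_{i\bar j}=\Ric_{i\bar j}=-\tfrac12\,\mu_{ik}^r\,\overline{\mu_{jk}^r}+\tfrac14\,\overline{\mu_{kr}^i}\,\mu_{kr}^j\,.
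\end{equation}
\end{lemma}

\begin{proof}
The frame is both holomorphic and unitary, so the connection making it parallel is the Chern connection. Hence $S=0$ and $T_{ij\bar k}=-\mu_{ij}^k$. Unimodularity gives ${\rm Re}\tr\ad_X=0$ for all $X$, hence $\tr\ad_X=0$. So $T_{ik\bar k}=0$ and $Q^3=Q^4=0$, and $K=-\frac12Q^1+\frac14Q^2$ is the right-hand side of \eqref{K}.

On a unimodular Lie group, in a real orthonormal basis $\{X_p\}$, one has \cite[Corollary 7.38]{Besse}
\begin{align*}
\Ric(X,Y)={}&-\tfrac12\,g([X,X_p],[Y,X_p])+\tfrac14\,g([X_p,X_q],X)\,g([X_p,X_q],Y)\\
&-\tfrac12\tr_\R(\ad_X\ad_Y)\,.
\end{align*}
Complexify, take $X=Z_i$ and $Y=\bar Z_j$, and use $X_p\otimes X_p=Z_k\otimes\bar Z_k+\bar Z_k\otimes Z_k$. Since $[Z_k,\bar Z_r]=0$ for all $k,r$, the last term vanishes and the first two give \eqref{K}.
\end{proof}

\subsection{The bracket flow}
The group ${\rm GL}(\g)$ acts on $V=\Lambda^2\g^*\otimes\g$ by $h\cdot\mu=h\,\mu(h^{-1}\cdot,h^{-1}\cdot)$, with differential
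\[
\pi(E)\mu=E\mu(\cdot,\cdot)-\mu(E\cdot,\cdot)-\mu(\cdot,E\cdot)\,.
\]
Thus $\pi(\Id)=-\Id$, and $\pi(E)\mu=0$ means that $E$ is a derivation of $\mu$. Fix a unitary basis $\{Z_i\}$ of $(\g,\ip)$ and set $\la\mu,\nu\ra=\frac14\mu_{ij}^k\overline{\nu_{ij}^k}$. This product is $\U$-invariant, and $\pi(E)^*=\pi(E^*)$. For $\mu\in V$ define a Hermitian endomorphism $\mm_\mu$ by
\begin{equation}\label{M}
\la\mm_\mu X,Y\ra=-\tfrac12\la\mu(X,Z_k),\mu(Y,Z_k)\ra+\tfrac14\la X,\mu(Z_k,Z_r)\ra\la\mu(Z_k,Z_r),Y\ra\,.
\end{equation}
Its matrix is the right-hand side of \eqref{K}. Taking $X=EZ_i$, $Y=Z_i$ and summing over $i$, we obtain the moment map identity
\begin{equation}\label{mm}
\tr(\mm_\mu E)=\la\pi(E)\mu,\mu\ra\,,\qquad E\in\End(\g)\,.
\end{equation}
In particular $\tr\mm_\mu=-\|\mu\|^2$, and $\mm_{u\cdot\mu}=u\mm_\mu u^{-1}$ for $u\in\U$.

Let $h_t\in{\rm GL}(\g)$ be the maximal solution of
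\begin{equation}\label{h}
h_t'=-\tfrac12\mm_{\mu_t}h_t\,,\qquad \mu_t:=h_t\cdot\mu_0\,,\qquad h_0=\Id\,.
\end{equation}
The map $h_t$ is an isometric isomorphism from $(\g,\mu_0,\la h_t\cdot,h_t\cdot\ra)$ to $(\g,\mu_t,\ip)$. By Lemma \ref{lem_K}, the tensor $K$ of the metric $\la h_t\cdot,h_t\cdot\ra$ is therefore $\la\mm_{\mu_t}h_t\cdot,h_t\cdot\ra$, which is minus its time derivative. Hence
\[
g_t=\la h_t\cdot,h_t\cdot\ra\,,\qquad \mu_t'=-\tfrac12\pi(\mm_{\mu_t})\mu_t\,.
\]

\section{Long-time behaviour}\label{sec_long}

If $G$ is abelian, then $g_t$ is constant and flat. From now on we assume that $\mu_0\neq0$, and we write
\[
\mm=\mm_{\mu_t}\,,\qquad f=\|\mu_t\|^2\,,\qquad \nu_t=\mu_t/\|\mu_t\|\,,\qquad F=\|\mm_{\nu_t}\|^2=\|\mm\|^2/f^2\,.
\]

\subsection{Long-time existence and a limit soliton}
By \eqref{mm} we have $f'=-\|\mm\|^2\leq0$. So the coefficient $\mm$ in \eqref{h} is bounded for $t\geq0$, and $h_t$ stays in a compact subset of ${\rm GL}(\g)$ on bounded intervals. Thus the solution exists for all $t\geq0$. Together with Lemma \ref{lem_K}, this proves Theorem \ref{main}(i).

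Differentiating \eqref{mm} and then setting $E=\mm$ gives $(\|\mm\|^2)'=-2\|\pi(\mm)\mu_t\|^2$. Since $\la\pi(\mm_{\nu_t})\nu_t,\nu_t\ra=F$, it follows that
\[
(1/f)'=F\,,\qquad F'=-2f\big(\|\pi(\mm_{\nu_t})\nu_t\|^2-F^2\big)=-2f\,\|\pi(\mm_{\nu_t}+F\Id)\nu_t\|^2\,.
\]
Moreover $F\geq1/n$, because $\tr\mm_{\nu_t}=-1$. Hence there is $b>0$ with
\begin{equation}\label{b}
F\searrow b^2\,,\qquad (1+t)f\to b^{-2}\qquad\text{as }t\to\infty\,.
\end{equation}
Now $F'$ is integrable on $[0,\infty)$ and $f$ is not. So $F'/f\to0$ along some sequence $s_k\to\infty$, and we may assume that $\nu_{s_k}\to\lambda$. The limit satisfies
\begin{equation}\label{lambda}
\|\lambda\|=1\,,\qquad\|\mm_\lambda\|=b\,,\qquad\pi(\mm_\lambda+b^2\Id)\lambda=0\,.
\end{equation}

\subsection{Uniqueness of the limit bracket}

\begin{prop}\label{prop_unique}
Every accumulation point of $\nu_t$ as $t\to\infty$ lies in $\U\cdot\lambda$.
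\end{prop}

\begin{proof}
For $0\leq s\leq t$ write $h_th_s^{-1}=ue^A$ with $u\in\U$ and $A$ Hermitian. We first claim that
\begin{equation}\label{upper}
\|e^A\cdot\nu_s\|\leq e^{-b\|A\|}\,.
\end{equation}
Fix $s$ and let $P=(h_th_s^{-1})(h_th_s^{-1})^*=ue^{2A}u^{-1}$. Then $P'=-\frac12(\mm P+P\mm)$, so
\[
\tfrac{d}{dt}\tr(\log P)^2=2\tr\big(P^{-1}(\log P)P'\big)=-2\tr(\mm\log P)\leq2\,\|\mm\|\,\|\log P\|\,.
\]
Hence $2\|A\|=\|\log P\|\leq\int_s^t\|\mm\|$. (This is the usual distance estimate for positive matrices, cf.\ \cite{Bh}.) On the other hand $-(\log f)'=\sqrt F\,\|\mm\|\geq b\|\mm\|$. Therefore $\|e^A\cdot\nu_s\|^2=f(t)/f(s)\leq e^{-2b\|A\|}$, as claimed.

Now let $\nu_{t_k}\to\lambda'$ with $t_k\to\infty$. Passing to a subsequence of the $t_k$, we may assume that $t_k\geq s_k$. Write $h_{t_k}h_{s_k}^{-1}=u_ke^{A_k}$ as above, and choose $v_k\in\U$ such that $\Delta_k=v_kA_kv_k^{-1}$ is diagonal in the basis $\{Z_i\}$. After passing to a further subsequence, $u_k\to u$ and $v_k\to v$.

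All the $\pi(\Delta_k)$ are diagonal in one orthonormal basis of $V$, the one given by the structure constants. Let $\alpha_{k,p}\in\R$ be their eigenvalues. Let $x_{k,p}$ and $x_p$ be the squared moduli of the coordinates of $v_k\cdot\nu_{s_k}$ and $v\cdot\lambda$ in this basis. Then $\sum_px_p=1$ and $x_{k,p}\to x_p$. As there are finitely many indices $p$, we have $x_{k,p}\geq(1-\delta_k)x_p$ for all $p$, with $\delta_k\in[0,1]$ and $\delta_k\to0$. By \eqref{mm} and \eqref{lambda},
\[
\textstyle\sum_px_p\alpha_{k,p}=\tr(\mm_{v\cdot\lambda}\Delta_k)\geq-b\|A_k\|\,.
\]
So Jensen's inequality gives
\begin{equation}\label{lower}
\la e^{A_k}\cdot\nu_{s_k},\nu_{s_k}\ra=\sum_px_{k,p}\,e^{\alpha_{k,p}}\geq(1-\delta_k)\sum_px_p\,e^{\alpha_{k,p}}\geq(1-\delta_k)\,e^{-b\|A_k\|}\,.
\end{equation}
Dividing \eqref{lower} by \eqref{upper}, we get
\[
\la u_k^{-1}\cdot\nu_{t_k},\nu_{s_k}\ra=\frac{\la e^{A_k}\cdot\nu_{s_k},\nu_{s_k}\ra}{\|e^{A_k}\cdot\nu_{s_k}\|}\geq1-\delta_k\,.
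\]
In the limit, the unit vectors $u^{-1}\cdot\lambda'$ and $\lambda$ have inner product at least $1$. Thus they are equal.
\end{proof}

\subsection{The metric grows at most linearly}

\begin{lemma}\label{lem_growth}
For $X\in\g$ and $t\geq0$ we have $\|h_tX\|^2\leq\|X\|^2+\frac t2\|\ad_X\|^2$.
\end{lemma}

\begin{proof}
The map $E=h_t\ad_Xh_t^{-1}=\mu_t(h_tX,\cdot)$ is a derivation of $\mu_t$, and $E'=-\frac12[\mm,E]$. Using \eqref{mm} and $\pi(E)\mu_t=0$, as in \cite[\S3.2]{LPV}, we find
\[
(\|E\|^2)'=-\tr(\mm[E,E^*])=-\la[\pi(E),\pi(E)^*]\mu_t,\mu_t\ra=-\|\pi(E)^*\mu_t\|^2\leq0\,.
\]
The last term in \eqref{M} is non-negative for $X=Y$, so
\[
(\|h_tX\|^2)'=-\la\mm h_tX,h_tX\ra\leq\tfrac12\|E\|^2\leq\tfrac12\|\ad_X\|^2\,.\qedhere
\]
\end{proof}

Set $a_t=(1+t)^{-1/2}h_t$, so that
\[
(1+t)^{-1}g_t=\la a_t\cdot,a_t\cdot\ra\,,\qquad a_t\cdot\mu_0=\sqrt{(1+t)f}\;\nu_t\,.
\]
By \eqref{b} and Lemma \ref{lem_growth}, the curve $(a_t\cdot\mu_0,a_t)$, $t\geq 0$, is bounded in $V\times\End(\g)$. Let $\mathcal A$ be the set of its accumulation points as $t\to\infty$, and take $(\bar\mu,a)\in\mathcal A$. By continuity, $\bar\mu$ is a unimodular Lie bracket and $a:(\g,\mu_0)\to(\g,\bar\mu)$ is a homomorphism, not necessarily invertible. By Proposition \ref{prop_unique} and \eqref{lambda},
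\begin{equation}\label{D}
\bar\mu\in\U\cdot(b^{-1}\lambda)\,,\qquad\text{and}\qquad D:=\mm_{\bar\mu}+\Id\ \text{ is a derivation of }\bar\mu\,.
\end{equation}

Let $\bar G$ be the simply connected complex Lie group with Lie algebra $(\g,\bar\mu)$, and let $\bar g$ be the left-invariant metric given by $\ip$. By \eqref{D}, up to isometric isomorphism $(\bar G,\bar g)$ does not depend on the chosen point of $\mathcal A$. The automorphisms $\psi_s$ of $\bar G$ with differential $e^{sD/2}$ form the flow of a complete holomorphic vector field $X$, and $\psi_s^*\bar g=\la e^{sD}\cdot,\cdot\ra$. Lemma \ref{lem_K} now gives
\begin{equation}\label{soliton}
K(\bar g)=\la\mm_{\bar\mu}\cdot,\cdot\ra=-\bar g+\mathcal L_X\bar g\,.
\end{equation}
So $\bar g$ is an HCF soliton. It is not flat, since $\Ric^{1,1}(\bar g)$ has trace $-\|\bar\mu\|^2<0$.

\subsection{Cheeger-Gromov convergence}
Let $\B$ be the Killing form of $\g$. We call $\g=\lgo\oplus\ngo$ an \emph{orthogonal splitting} if $\lgo$ is a subalgebra on which $\B$ is non-degenerate and $\ngo=\lgo^{\perp_\B}$ is a solvable ideal. A Levi decomposition $\g=\sg\oplus\rg$ is an example. Indeed, the radical is $\rg=[\g,\g]^{\perp_\B}$ \cite[Ch.~I, \S5.5]{Bou}. So $\B(\sg,\rg)=0$, and an element of $\sg$ orthogonal to $\sg$ lies in $\sg\cap\rg=0$.

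A simply connected group with Lie algebra $\lgo\ltimes\ngo$ is the semidirect product $L\ltimes N$ of the corresponding simply connected groups. Call a basis $X_1,\dots,X_m$ of $\ngo$ \emph{adapted} if $\operatorname{span}(X_1,\dots,X_{j-1})$ is an ideal of the subalgebra $\operatorname{span}(X_1,\dots,X_j)$ for each $j$. Adapted bases exist when $\ngo$ is solvable, and the Gram-Schmidt process preserves them. For an adapted basis, splitting off one factor at a time shows that
\begin{equation}\label{chart}
L\times\C^m\to L\ltimes N\,,\qquad(x,z)\mapsto x\exp(z_1X_1)\cdots\exp(z_mX_m)
\end{equation}
is a biholomorphism.

\begin{prop}\label{prop_CG}
Let $G=L\ltimes N$ be simply connected, where $\g=\lgo\oplus\ngo$ is an orthogonal splitting. Suppose that $t_k\to\infty$ and $(a_{t_k}\cdot\mu_0,a_{t_k})\to(\bar\mu,a)$, and let $\rho:G\to\bar G$ be the homomorphism with differential $a$. Then, along a subsequence, there are biholomorphisms $\varphi_k:\bar G\to G$ such that
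\[
\varphi_k(e)=e\,,\qquad(1+t_k)^{-1}\varphi_k^*g_{t_k}\to\bar g\quad\text{in }C^\infty_{\rm loc}\,,
\]
and $\varphi_k(\rho(x)y)=x\,\varphi_k(y)$ for all $x\in L$ and $y\in\bar G$.
\end{prop}

\begin{proof}
Write $a_k=a_{t_k}$ and $\mu^k=a_k\cdot\mu_0$. Choose adapted bases $X^k_1,\dots,X^k_m$ of $\ngo$ such that the vectors $Y^k_j=a_kX^k_j$ are orthonormal. Along a subsequence they converge to orthonormal vectors $Y_j$. By continuity, these form an adapted basis of an ideal $\bar\ngo$ of $(\g,\bar\mu)$.

Since $a_k:(\g,\mu_0)\to(\g,\mu^k)$ preserves Killing forms, the Killing form $\bar\B$ of $\bar\mu$ satisfies
\[
\bar\B(aX,aX')=\B(X,X')\,,\qquad\bar\B(aX,Y_j)=\lim_k\B(X,X_j^k)=0\,,\qquad X,X'\in\lgo\,.
\]
If $X\in\lgo$ and $aX\in\bar\ngo$, it follows that $\B(X,\lgo)=0$, so $X=0$. Counting dimensions, $a$ maps $\lgo$ isomorphically onto a complement of $\bar\ngo$. By \eqref{chart}, the maps
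\begin{align*}
\Phi_k:L\times\C^m&\to G\,,&\Phi_k(x,z)&=x\exp(z_1X_1^k)\cdots\exp(z_mX_m^k)\,,\\
\bar\Phi:L\times\C^m&\to\bar G\,,&\bar\Phi(x,z)&=\rho(x)\exp(z_1Y_1)\cdots\exp(z_mY_m)
\end{align*}
are biholomorphisms. Set $\varphi_k=\Phi_k\circ\bar\Phi^{-1}$. It maps $e$ to $e$ and has the stated equivariance.

Let $\theta$, $\bar\theta$ and $\theta_L$ be the left Maurer-Cartan forms of $G$, $\bar G$ and $L$. Put
\[
E_j^k=a_k\Ad(\exp(-z_jX_j^k))\,a_k^{-1}=\exp\big(-z_j\,\mu^k(Y_j^k,\cdot)\big)\,.
\]
The product rule gives
\[
a_k\,\Phi_k^*\theta=E^k_m\cdots E^k_1\,a_k\theta_L+\sum_{j=1}^mE^k_m\cdots E^k_{j+1}\,Y_j^k\,dz_j\,.
\]
The same formula, with $(\bar\mu,a,Y_j)$ in place of $(\mu^k,a_k,Y_j^k)$, expresses $\bar\Phi^*\bar\theta$. Its right-hand side depends smoothly on these parameters, so $a_k\Phi_k^*\theta\to\bar\Phi^*\bar\theta$ in $C^\infty_{\rm loc}$. As $(1+t_k)^{-1}g_{t_k}=\la a_k\theta,a_k\theta\ra$ and $\bar g=\la\bar\theta,\bar\theta\ra$, the proposition follows.
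\end{proof}

Every sequence of times going to infinity has a subsequence along which $(a_t\cdot\mu_0,a_t)$ converges. Hence Proposition \ref{prop_CG}, applied to a Levi decomposition, and \eqref{soliton} prove Theorem \ref{main}(ii) for simply connected groups.

\section{Groups which are not simply connected}\label{sec_quot}

We now write the group in Theorem \ref{main} as $G/\Gamma$, with $G$ simply connected and $\Gamma$ discrete and central.

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
In the abelian case the metrics are flat. Otherwise there is a central element $X\neq0$ of $\g$ with $\exp X=e$ in $G/\Gamma$. By the Koszul formula, $s\mapsto\exp(sX)$ is a closed geodesic of every left-invariant metric. Its $g_t$-length is bounded by Lemma \ref{lem_growth}, since $\ad_X=0$. So the injectivity radius of $(1+t)^{-1}g_t$ at $e$ tends to zero. Along a convergent sequence it would be bounded below.
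\end{proof}

In particular, by Section \ref{sec_long}, a non-abelian simply connected $G$ has no central circle. For the remaining groups we use a variant of the classical decomposition of linear complex Lie groups, cf.\ \cite{Lee}.

\begin{lemma}\label{lem_split}
If the center of $G/\Gamma$ contains no circle, then $\Gamma$ is finitely generated and $\g$ has an orthogonal splitting with $\Gamma\subset L$.
\end{lemma}

\begin{proof}
By the Cartan-Malcev-Iwasawa theorem \cite[Ch.~XV, Theorem 3.1]{Ho}, every compact subgroup of a connected Lie group lies in a maximal compact subgroup, which is connected and is a deformation retract of the group. Let $\g=\sg\oplus\rg$ be a Levi decomposition. By Weyl's theorem, a compact real form of $\sg$ generates a compact subgroup of $G/\Gamma$. Let $H$ be a maximal compact subgroup containing it, with real Lie algebra $\hg\subset\g$. Then $\Gamma\cong\pi_1(H)$ is finitely generated, and it lies in the connected subgroup of $G$ with Lie algebra $\hg$.

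The intersection of $H$ with the center is compact abelian and contains no circle, so it is finite. Hence $\ad$ is injective on $\hg$. Also $\ad(\hg)$ is skew-Hermitian for an $\Ad(H)$-invariant inner product, so $\B$ is real and negative definite on $\hg$. Therefore $\B$ is non-degenerate on the subalgebra $\lgo=\hg+i\hg$, which contains $\sg$. Put $\ngo=\lgo^{\perp_\B}\subset\sg^{\perp_\B}=\rg$. Since $\B([\g,\rg],\g)=\B(\rg,[\g,\g])=0$, we have $[\g,\ngo]\subset[\g,\rg]\subset\ngo$. So $\ngo$ is a solvable ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)} in general]
In the variable $\tau=\log(1+t)$, the bounded curve $(\mu,a)=(a_t\cdot\mu_0,a_t)$ solves the autonomous system
\[
\tfrac{d}{d\tau}\mu=-\tfrac12\pi(\mm_\mu+\Id)\mu\,,\qquad\tfrac{d}{d\tau}a=-\tfrac12(\mm_\mu+\Id)a\,.
\]
Its limit set $\mathcal A$ is therefore compact, connected, and invariant in both time directions. By \eqref{D}, the solution through $(\bar\mu,a)\in\mathcal A$ is $(\bar\mu,e^{-\tau D/2}a)$. It is bounded for $\tau\in\R$ and $D$ is Hermitian, so $Da=0$. That is, $\psi_s\circ\rho=\rho$ for all $s$.

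Let $C$ be the closed subgroup of central elements of $\bar G$ fixed by all the $\psi_s$. By \eqref{M}, a central element $Y$ of $(\g,\bar\mu)$ satisfies $\la DY,Y\ra\geq\|Y\|^2$. Hence $C$ has trivial Lie algebra and is discrete. In the notation of Proposition \ref{prop_CG}, the identity $\Ad(\rho(x))=\lim_ka_k\Ad(x)a_k^{-1}$ holds when $x$ is an exponential, hence for all $x\in G$. So $\rho(\Gamma)$ is central, and $\rho(\Gamma)\subset C$.

It follows that $\bar g$ and the $\psi_s$ descend to the complex Lie group $\bar G/\rho(\Gamma)$, which is thus a non-flat soliton. Apply Proposition \ref{prop_CG} to the splitting of Lemma \ref{lem_split}. By equivariance, the $\varphi_k$ descend to biholomorphisms $\bar G/\rho(\Gamma)\to G/\Gamma$, and these realize the convergence.

It remains to show that $\bar G/\rho(\Gamma)$ does not depend on the point of $\mathcal A$, up to isometric isomorphism. Let $(\bar\mu^j,a^j)\to(\bar\mu,a)$ in $\mathcal A$. By \eqref{D} and compactness of $\U$, along a subsequence there are $u_j\in\U$ with $u_j\cdot\bar\mu^j=\bar\mu$ and $u_j\to\Id$. Then $u_j$ identifies the $j$-th quotient with $\bar G/\rho_j(\Gamma)$, where $\rho_j:G\to\bar G$ has differential $u_ja^j$, and $\rho_j(\Gamma)\subset C$. Now $\rho_j\to\rho$ pointwise, $\Gamma$ is finitely generated and $C$ is discrete. So $\rho_j=\rho$ on $\Gamma$ for large $j$. The isomorphism class is therefore locally constant on the connected set $\mathcal A$, hence constant.
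\end{proof}

\end{document}
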